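\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{defn*}{Definition}
\newtheorem*{fact*}{Fact}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{question*}{Question}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\scrB}{\mathcal{B}}
\newcommand{\scrC}{\mathcal{C}}
\newcommand{\scrE}{\mathcal{E}}
\newcommand{\scrH}{\mathcal{H}}
\newcommand{\scrJ}{\mathcal{J}}
\newcommand{\scrU}{\mathcal{U}}
\newcommand{\sheaf}{\mathcal{O}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bbb}{\mathfrak{b}}
\newcommand{\na}{\mathrm{na}}
\newcommand{\dt}{\tilde d_1}
\DeclareMathOperator{\spec}{Spec}
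\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\MA}{MA}

\begin{document}

\title[Completing the space of polarized compactifications]{On the metric completion of the space of polarized compactifications of an affine variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14R05, 14G22, 14C20}
\keywords{Polarized compactification, degree like function, semidegree, Darvas metric, volume, Monge--Amp\`ere equation}

\begin{abstract}
Jonsson and Wu equipped the set of polarized compactifications of a normal affine variety $X$ in characteristic zero with a Darvas metric, and embedded it densely in a space $\scrE(X)$ of non-Archimedean plurisubharmonic functions of positive volume. They proved that $\scrE(X)$ is complete when $X$ is smooth, has only constant units and has irregularity zero, and did not expect it to be complete in general. We prove that $\scrE(X)$ is complete for every normal affine variety, so that it is always the metric completion of the space of polarized compactifications. The proof compares the Darvas metric, up to a H\"older exponent, with a norm. It follows that the Monge--Amp\`ere equation at infinity, solved by Jonsson and Wu on smooth affine varieties, is solvable on all normal ones. An example shows that normality cannot be dropped from the completeness theorem.
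\end{abstract}

\maketitle

\section*{Introduction}
Let $X = \spec A$ be a normal affine variety of dimension $n \geq 2$ over an algebraically closed field $\kk$ of characteristic zero. A {\em polarized compactification} of $X$ consists of a normal projective variety $\bar X$ containing $X$ as a dense open subset, and an effective ample $\qq$-Cartier divisor $D$ with support $\bar X \setminus X$. The order of pole along $D$ is a `degree like function' on $A$. It is the maximum of finitely many {\em semidegrees}, i.e.\ negatives of valuations, one for each component of $D$ \cite{mondal}.

Jonsson and Wu \cite{jw} study all polarized compactifications of $X$ together. They identify them with a set $\scrH$ of functions on the Berkovich space of $X$, and use the volume $(D^n)$ to define a {\em Darvas metric} $\dt$ on $\scrH$. Decreasing limits of elements of $\scrH$ whose volume stays positive form a larger metric space $\scrE(X)$, in which $\scrH$ is dense. The model for $\scrE(X)$ is the space of potentials of finite energy, which Darvas \cite{darvas} showed to be the completion of the space of K\"ahler potentials. Analogous spaces are studied in \cite{bj} for polarized projective varieties and in \cite{blq} for local rings. Whether $\scrE(X)$ plays the same role amounts to the following

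\begin{question*}
Is the metric space $(\scrE(X), \dt)$ complete?
\end{question*}

It is proved in \cite{jw} that the answer is yes under three hypotheses: $X$ is smooth, its units are constant, and it has a smooth compactification of irregularity zero. An element of $\scrE(X)$ is then determined by its numerical class, and their proof goes through numerical classes. The authors write in their introduction that they do not expect completeness in general. Our main result (theorem \ref{thm-complete}) is that none of the three hypotheses is needed: {\em $\scrE(X)$ is complete for every normal affine variety $X$.} We deduce that the space of numerical classes of elements of $\scrE(X)$ is complete too, and that the Monge--Amp\`ere equation of \cite[Theorem A$'$]{jw} is solvable without the smoothness assumed there (corollary \ref{cor-ma}).

The limit of a Cauchy sequence will be the infimum of the elements of $\scrH$ which dominate a tail of the sequence. There are two difficulties. First, the maximum of many nearby compactifications must have nearly the same volume as each of them. We prove this by showing that the Darvas metric is locally H\"older equivalent to a norm which respects the order. The estimate behind it is in the spirit of the Diskant inequality of \cite{bfj-diff}. Second, a maximum of finitely many semidegrees need not be finitely generated, so that it need not come from a compactification, and it has to be approximated uniformly by degree like functions which do. This is a homogeneous instance of the envelope conjecture of Boucksom and Jonsson \cite{bj}. For smooth varieties it follows from the multiplier ideal method of \cite{bfj-semi,bj}. We need it for normal varieties and include a full proof. That proof borrows two ideas from complex analysis: descent along the connected fibers of a resolution, as in Demailly \cite{demailly}, and the use of Rossi's local maximum principle \cite{rossi} to cross the singular locus, as in Forn\ae ss and Narasimhan \cite{fn}.

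Section \ref{subsec-defn} fixes notation, and section \ref{subsec-darvas} recalls the metric of \cite{jw}. In section \ref{subsec-norm} we compare it with a norm. Section \ref{sec-envelopes} contains the approximation theorem. The main theorem is proved in section \ref{subsec-complete} and applied to the Monge--Amp\`ere equation in section \ref{subsec-ma}. We end in section \ref{subsec-counter} with a non-normal surface for which $\scrE(X)$ is not complete.

\section{Polarized Compactifications}
\subsection{Definitions and Preliminaries} \label{subsec-defn}

\begin{defn*}
A {\em semidegree} on $A$ is a map $\nu: A \to \rr \cup \{-\infty\}$ such that $\nu(0) = -\infty$, $\nu(\kk^*) = 0$, and for all $a, b \in A$,
$$\nu(ab) = \nu(a) + \nu(b), \qquad \nu(a+b) \leq \max\{\nu(a), \nu(b)\}.$$
\end{defn*}

With the topology of pointwise convergence, the semidegrees form the Berkovich space $X^\na$ of $X$ over the trivially valued field $\kk$. For a closed subset $Z$ of $X$, the set $Z^\na$ consists of those $\nu$ which equal $-\infty$ on the ideal of $Z$. For $a \in A$ and a finite subset $V$ of $A$ we put $\ell_a(\nu) := \nu(a)$ and $\ell_V := \max_{a \in V} \ell_a$. Fix generators $x_1, \ldots, x_N$ of $A$ and let
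$$\psi := \max\{0, \ell_{x_1}, \ldots, \ell_{x_N}\}.$$
The sets $\{\psi \leq R\}$ are compact by Tychonoff's theorem, so that $X^\na$ is a locally compact Hausdorff space. A function $g$ on $X^\na$ is {\em homogeneous} if $g(t\nu) = tg(\nu)$ for $t > 0$. We call it {\em positive} if $g \geq c\psi$ for some $c > 0$. We write `usc' for upper semicontinuous.

\begin{defn*}
$\scrH = \scrH(X)$ is the set of positive functions of the form $\frac{1}{m}\ell_V$, with $m$ a positive integer. $\PL$ is the set of differences of elements of $\scrH$. A function is {\em psh} if it is the infimum of a downward directed subset of $\scrH$.
\end{defn*}

The elements of $\scrH$ are the rational Fubini--Study functions of \cite{jw}. The set $\scrH$ is closed under sums, maxima and positive rational multiples. Hence $\PL$ is a $\qq$-vector space closed under maxima and minima.

\begin{lemma} \label{lemma-dense}
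For each $f \in \scrH$, the restrictions of elements of $\PL$ are dense in the continuous functions on the compact set $\{f = 1\}$. Consequently, a homogeneous usc function $g$ with $0 \leq g \leq C\psi$ is the infimum of the positive elements of $\PL$ which dominate it.
\end{lemma}

\begin{proof}
By homogeneity we may take $f = \psi$. By the lattice form of the Stone--Weierstrass theorem it suffices to separate two points $\nu \neq \nu'$ of $\{\psi = 1\}$. Say $\nu(a) < \nu'(a)$. A general linear combination $x$ of the $x_i$ has $\nu(x) = \nu'(x) = 1$, and $\max\{\psi, \ell_{ax^j}\}$ separates the two points for large $j$.
\end{proof}

We also use the Berkovich space $U^\na$ of an arbitrary variety $U$. Its points are pairs of a scheme point of $U$, the {\em support}, and the negative of a valuation, trivial on $\kk$, of its residue field. A proper surjective morphism of varieties induces a proper surjective map of Berkovich spaces \cite[Section 3.4]{berkovich}. In particular a function is usc if its pullback by such a map is usc. We denote a function and its pullback by the same letter.

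\begin{defn*}
A {\em model} of $X$ is a normal projective variety $Y$ with a dense open subset $U$ and a proper surjective morphism $U \to X$. Its {\em boundary semidegrees} are the points $-\ord_E$ of $U^\na$, where $E$ runs over the finitely many prime divisors contained in $Y \setminus U$.
\end{defn*}

A boundary semidegree has no center on $X$, so $\psi$ is nonzero at it. Let $\bbb$ be a nonzero coherent fractional ideal on $Y$ with $\bbb|_U \subseteq \sheaf_U$. For $\nu \in U^\na$, let $\ell_\bbb(\nu)$ be the maximum of $\nu$ on local generators of $\bbb$ at the center of $\nu$ on $Y$. Then $\ell_\bbb: U^\na \to \rr \cup \{-\infty\}$ is continuous, and products and sums of ideals go to sums and maxima of functions. If $D$ is a $\qq$-Cartier divisor supported in $Y \setminus U$, we put $\ell_D := \frac{1}{r}\ell_{\sheaf(rD)}$ for $r$ sufficiently divisible.

\begin{lemma} \label{lemma-test}
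If $\frac{1}{m}\ell_\bbb \leq \ell_D$ at the boundary semidegrees of $Y$, then the same inequality holds on all of $U^\na$.
\end{lemma}

\begin{proof}
Choose $r$ with $rD$ Cartier. The inclusion $\bbb^r \subseteq \sheaf(rmD)$ holds in codimension one. Since $Y$ is normal, it holds everywhere.
\end{proof}

\begin{fact*}[{\cite[Introduction]{jw}}]
The map $(\bar X, D) \mapsto \ell_D$ is a bijection from the set of polarized compactifications of $X$ onto $\scrH$.
\end{fact*}

We write $(X_h, D_h)$ for the compactification attached to $h \in \scrH$, and $\Sigma_h$ for the set of its boundary semidegrees. By lemma \ref{lemma-test}, the degree like function $\delta_h(a) := \inf\{t \geq 0: \ell_a \leq th\}$ is the maximum of the semidegrees $\nu/h(\nu)$ with $\nu \in \Sigma_h$; compare \cite[Section 2.2]{mondal}.

The variety $X_{h+h'}$ is the normalized closure of $X$ in $X_h \times X_{h'}$. So for any finitely many $g \in \PL$ there is one $X_h$ on which each of them is {\em determined}, i.e.\ equals $\ell_{D_g}$ for a $\qq$-Cartier divisor $D_g$ at infinity. This defines intersection numbers $(g_1 \cdots g_n)$ of elements of $\PL$. Elements of $\scrH$ give semiample divisors. By the projection formula, for $h \in \scrH$ and every $g \in \PL$,
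\begin{equation} \label{eq-sum}
(g \cdot h^{n-1}) = \sum_{\nu \in \Sigma_h} c_{h,\nu}\, g(\nu),
\end{equation}
where $c_{h,\nu} > 0$ is the $D_h$-degree of the component of $X_h \setminus X$ corresponding to $\nu$.

We write $g \preceq g'$ if $D_{g'} - D_g$ is pseudoeffective. This holds in particular if $g \leq g'$. It implies that $(g \cdot h_1 \cdots h_{n-1}) \leq (g' \cdot h_1 \cdots h_{n-1})$ for all $h_i \in \scrH$.

\subsection{Volume and the Darvas Metric} \label{subsec-darvas}
The {\em volume} of $h \in \scrH$ is $\vol(h) := (h^n)$. It is monotone with respect to $\preceq$. The Khovanskii--Teissier inequality \cite[Theorem 1.6.1]{lazarsfeld} says that for $f, h \in \scrH$,
\begin{equation} \label{eq-kt}
\vol(f) \leq \frac{(f \cdot h^{n-1})^n}{\vol(h)^{n-1}}.
\end{equation}
The metrics of \cite{jw} are given on $\scrH$ by
\begin{align*}
d_1(h,h') &:= \inf\{\vol(h) + \vol(h') - 2\vol(f): f \in \scrH,\ f \leq \min\{h,h'\}\}, \\
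\dt(h,h') &:= d_1(h,h') + |\log \vol(h) - \log \vol(h')|.
\end{align*}
(In \cite{jw}, $f$ may have real weights. Approximating these by rational weights gives the same infimum.) If $h \leq h'$, then $d_1(h,h') = \vol(h') - \vol(h)$.

\begin{fact*}[{\cite[Introduction]{jw}}]
The volume extends to psh functions so as to be continuous along decreasing nets. Let $\scrE(X)$ be the set of psh functions of positive volume. Then $d_1$ extends uniquely to a metric on $\scrE(X)$ which is continuous along decreasing nets.
\end{fact*}

Thus $\dt$ is a metric on $\scrE(X)$, and $\scrH$ is dense for it. The logarithmic term in $\dt$ prevents Cauchy sequences from shrinking to the zero function.

\begin{example}
Let $X = (\kk^*)^n$. A rational polytope $P$ with the origin in its interior gives a polarized toric compactification, and hence an element $h_P$ of $\scrH$. A Laurent polynomial $a$ satisfies $\ell_a \leq mh_P$ if and only if its Newton polytope lies in $mP$. Therefore $h_{P \cap Q}$ is the largest element of $\scrH$ below $h_P$ and $h_Q$, and $d_1(h_P,h_Q)$ is $n!$ times the volume of the symmetric difference of $P$ and $Q$. Small translates of $P$ give distinct points of $\scrH$ with the same numerical class. So already for the torus, numerical classes do not control $d_1$.
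\end{example}

\subsection{Comparison with a Norm} \label{subsec-norm}

\begin{defn*}
For $g \in \PL$, let $\|g\| := \inf\{\lambda \in \qq_{>0}: |g| \preceq \lambda\psi\}$.
\end{defn*}

Clearly $\|g + g'\| \leq \|g\| + \|g'\|$, and $|g| \leq |g'|$ implies $\|g\| \leq \|g'\|$. If $|g|$ is determined on $X_h$, then \eqref{eq-sum} shows that $\|g\| = 0$ only when $g = 0$.

\begin{lemma} \label{lemma-big}
Let $f \leq h$ be elements of $\scrH$, and let $\lambda > 0$ be a rational number with $\lambda^n \vol(h) > \vol(h) - \vol(f)$. Then $h - f \preceq \lambda h$.
\end{lemma}

\begin{proof}
We may assume $\lambda < 1$. Work on $X_{f+h}$ and let $E := D_h - D_f$, which is effective. For sufficiently divisible $m$ there is a section of $m(1-\lambda)D_h$ which vanishes along no component of $E$. Multiplication by it gives an injection
$$H^0(m\lambda D_h)/H^0(m\lambda D_h - mE) \hookrightarrow H^0(mD_h)/H^0(mD_f).$$
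Since $D_h$ and $D_f$ are nef, the asymptotic Riemann--Roch theorem gives
$$h^0(m\lambda D_h - mE) \geq \bigl(\lambda^n\vol(h) - \vol(h) + \vol(f)\bigr)\frac{m^n}{n!} + O(m^{n-1}).$$
Hence $\lambda D_h - E$ is big.
\end{proof}

\begin{thm} \label{thm-norm}
\mbox{}
\begin{enumerate}
\item For each $h_0 \in \scrH$ there is $M$ such that every $h \in \scrH$ with $d_1(h,h_0) < \frac{1}{2}\vol(h)$ satisfies $h \leq M\psi$.
\item Let $M$ be a positive integer and $c > 0$. If $h, h' \in \scrH$ are at most $M\psi$ and have volume at least $c$, then
\begin{align*}
\|h - h'\| &\leq 2M\bigl(d_1(h,h')/c\bigr)^{1/n}, \\
d_1(h,h') &\leq 2\vol(\psi)\bigl((M + \|h-h'\|)^n - M^n\bigr).
\end{align*}
\end{enumerate}
\end{thm}

\begin{proof}
For the first assertion, pick $f \in \scrH$ below $h$ and $h_0$ with $\vol(h) - \vol(f) < \frac{1}{2}\vol(h)$. Fix a rational $\lambda < 1$ with $\lambda^n > \frac{1}{2}$. By lemma \ref{lemma-big}, $(1-\lambda)h \preceq f \leq h_0$. Intersecting with $\psi^{n-1}$ and using \eqref{eq-sum}, we bound the values of $h$ on $\Sigma_\psi$ in terms of $h_0$. Now apply lemma \ref{lemma-test} on $X_\psi$.

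For the second assertion, let $\lambda > (d_1(h,h')/c)^{1/n}$ be rational. There is $f \in \scrH$ below $h$ and $h'$ such that $\vol(h) - \vol(f)$ and $\vol(h') - \vol(f)$ are both less than $c\lambda^n$. By lemma \ref{lemma-big},
$$|h - h'| \leq (h - f) + (h' - f) \preceq \lambda(h + h') \leq 2\lambda M\psi,$$
which gives the first inequality. Now let $\lambda > \|h-h'\|$ be rational and $h'' := \max\{h,h'\}$. Then $h'' \preceq h + \lambda\psi$. Since $(h^{n-i} \cdot \psi^i) \leq M^{n-i}\vol(\psi)$, it follows that
$$d_1(h,h'') \leq \vol(h + \lambda\psi) - \vol(h) \leq \vol(\psi)\bigl((M+\lambda)^n - M^n\bigr).$$
The same bound holds for $d_1(h',h'')$, and the triangle inequality finishes the proof.
\end{proof}

\section{Envelopes} \label{sec-envelopes}
\subsection{The Envelope and an Upper Bound for It} \label{subsec-upper}
For a positive $\tau \in \PL$, the {\em envelope} of $\tau$ is
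$$P(\tau) := \sup\{f \in \scrH: f \leq \tau\}.$$
The family on the right is directed upward, and $P(\tau)$ is positive, homogeneous and lower semicontinuous. Any function $\frac{1}{m}\ell_V \leq \tau$, positive or not, is at most $P(\tau)$, as one sees by taking its maximum with a small multiple of $\psi$. This section is devoted to the following

\begin{thm} \label{thm-envelope}
Let $\tau \in \PL$ be positive and $\epsilon > 0$. Then there is $h \in \scrH$ such that $h \leq \tau$ and $P(\tau) \leq (1+\epsilon)h$.
\end{thm}

\begin{rem*}
In terms of degree like functions, $\delta_\tau \leq \delta_h \leq (1+\epsilon)\delta_\tau$. Here $\delta_\tau$ is a maximum of finitely many semidegrees, and $\delta_h$ is in addition finitely generated.
\end{rem*}

By Dini's theorem on $\{\psi = 1\}$, it suffices to show that $P(\tau)$ is usc. We construct a usc function $u \geq P(\tau)$ and then prove that $u = P(\tau)$.

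Let $Y$ be a projective resolution of singularities, isomorphic over the smooth locus, of some $X_h$ on which $\tau$ is determined. Let $U \subseteq Y$ be the preimage of $X$. After scaling $\tau$ we have $\tau = \ell_D$ for a Cartier divisor $D$ on $Y$, which is effective and big. Since $X$ is normal, $H^0(Y, mD) = \{a \in A: \ell_a \leq m\tau\}$. So if $\aaa_m$ is the base ideal of $|mD|$, then
\begin{equation} \label{eq-base}
P(\tau) = \tau + \sup_m \tfrac{1}{m}\ell_{\aaa_m} \quad \text{on}\ U^\na.
\end{equation}

\begin{fact*}[{\cite[Theorem 11.1.8, Corollaries 11.2.4 and 11.2.13]{lazarsfeld}}]
The asymptotic multiplier ideals $\scrJ_m := \scrJ(Y, \|mD\|)$ satisfy $\aaa_m \subseteq \scrJ_m$ and $\scrJ_{rm} \subseteq \scrJ_m^r$. There is a very ample divisor $B$ such that $\scrJ_m \otimes \sheaf(mD + B)$ is globally generated for all $m \geq 1$.
\end{fact*}

Let $\sigma_m := \tau + \frac{1}{m}\ell_{\scrJ_m}$. Then $\sigma_{2m} \leq \sigma_m \leq \tau$. Since $\aaa_r^m \subseteq \aaa_{rm} \subseteq \scrJ_m^r$, we also have $P(\tau) \leq \sigma_m$. From now on the index of $\sigma_m$ runs over the powers of $2$, and we define on $U^\na$ the decreasing limit
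$$u := \lim_{m \to \infty} \sigma_m.$$

\begin{lemma} \label{lemma-affine-space}
Suppose that $X = \aff^n$. Then for each positive $\tau \in \PL$ and $\epsilon > 0$ there is $h \in \scrH$ with $P(\tau) \leq h \leq \tau + \epsilon\psi$.
\end{lemma}

\begin{proof}
Here $U = X$ has trivial Picard group, so we may take $B$ supported in $Y \setminus X$. Then $\scrJ_m \otimes \sheaf(mD+B)$ is generated by a finite subset $V_m$ of $A$, and $\ell_{V_m} = m\sigma_m + \ell_B$. Choose an integer $C$ with $|\ell_B| \leq C\psi$, and take $h := \frac{1}{m}(\ell_{V_m} + C\psi)$ for large $m$.
\end{proof}

We return to an arbitrary normal $X$.

\begin{prop} \label{prop-u}
The function $u$ descends to a homogeneous usc function on $X^\na$, and $P(\tau) \leq u \leq \tau$. There is a closed subset $Z_0 \subsetneq X$ such that $u = P(\tau)$ outside $Z_0^\na$.
\end{prop}

\begin{proof}
On $U^\na$, the function $u$ is homogeneous and usc, and it satisfies the two inequalities. Since $D$ is big, $tD - B$ is linearly equivalent to an effective divisor $G$ for some integer $t > 0$. Global generation then gives $\scrJ_m \cdot \sheaf(-G) \subseteq \aaa_{m+t}$. If the support of $\nu$ is not in $G$, then $\ell_{\sheaf(-G)}(\nu)$ is finite, so that $u(\nu) \leq P(\tau)(\nu)$ by \eqref{eq-base}. We may therefore take for $Z_0$ the image of $U \cap \supp G$. It remains to show that $u$ is constant on the fibers of $U^\na \to X^\na$.

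Let $\Omega \supseteq \kk$ be an algebraically closed field, complete with respect to a nontrivial absolute value which is trivial on $\kk$. A point $y \in U(\Omega)$ induces the point $a \mapsto \log|a(y)|$ of $U^\na$. By amalgamation of valued fields, any two points of a fiber of $U^\na \to X^\na$ are induced, for a suitable $\Omega$, by two $\Omega$-points with the same image in $X(\Omega)$. Since $X$ is normal, the geometric fibers of $U \to X$ are connected. They are also projective, so the two $\Omega$-points are joined by a chain of complete curves. Hence it suffices to prove the following

\begin{claim*}
If $C$ is a smooth connected projective curve over $\Omega$ with a morphism to $U$, then $u$ is constant on $C(\Omega)$.
\end{claim*}

Let $b_0, \ldots, b_r$ be a basis of $H^0(Y,B)$, and let $W$ be the finite dimensional $\Omega$-vector space of sections of the pullback of $\sheaf(B)$ to $C$. For $s \in W$ and $y \in C(\Omega)$ put $|s|_y := |s(y)|/\max_i|b_i(y)|$. On $\{b_i \neq 0\}$ the function $s/b_i$ is integral over $\Omega[b_0/b_i, \ldots, b_r/b_i]$, because $C$ is proper. It follows that $|s|_y$ is bounded in $y$, so that $\sup_y |s|_y$ is a norm on $W$. Generators of $\scrJ_m \otimes \sheaf(mD+B)$ restrict to sections of $\sheaf(B)$ on $U$. They give a finite subset $W_m$ of $W$ such that
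$$\sigma_m(y) = \frac{1}{m}\max_{s \in W_m} \log|s|_y \quad \text{for}\ y \in C(\Omega).$$

Let $c := \lim_m \sup_{C(\Omega)} \sigma_m \geq 0$. Then $u \leq c$ on $C(\Omega)$. Suppose $u(y) < c' < c$ for some $y$. Then some $\sigma_{m_0}$ is less than $c'$ on a neighborhood of $y$ in $C(\Omega)$. This neighborhood is infinite, so it contains a finite set $F$ on which no nonzero element of $W$ vanishes identically. Then $\max_{y \in F}|s|_y$ is another norm on $W$. Since $\Omega$ is complete, the two norms are equivalent. Hence there is a constant $C_0$ such that for all $m \geq m_0$,
$$\sup_{C(\Omega)} \sigma_m \leq \max_F \sigma_m + C_0/m \leq c' + C_0/m.$$
This contradicts $c' < c$, and proves the claim and the proposition.
\end{proof}

\subsection{Traces}
Let $\pi: X \to \aff^n$ be a finite surjective morphism of degree $e$. Let $L$ be a Galois closure of $\kk(X)$ over $\kk(\aff^n)$, and let $\tilde X$ be the normalization of $\aff^n$ in $L$. The embeddings of $\kk(X)$ into $L$ give finite surjective morphisms $q_1, \ldots, q_e: \tilde X \to X$ over $\aff^n$. The Galois group permutes the $q_i$. It acts transitively on each fiber of $\tilde X^\na \to (\aff^n)^\na$, by the conjugacy theorems for prime ideals and for valuations. So for a real function $g$ on $X^\na$ we may define functions $Tg$ on $(\aff^n)^\na$ and $g^\sharp$ on $X^\na$ by
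$$(Tg) \circ \pi \circ q_1 := \sum_{i=1}^e g \circ q_i, \qquad g^\sharp := (Tg) \circ \pi - g.$$
Note that $g^\sharp \circ q_1 = \sum_{i \geq 2} g \circ q_i$. Hence if $g$ is usc, so are both $Tg$ and $g^\sharp$.

\begin{lemma} \label{lemma-trace}
Let $0 \neq a \in A$ and $\theta \in \qq_{>0}$, and put $u_\theta := \max\{u + \theta\ell_a, 0\}$. Then $u_\theta + u_\theta^\sharp$ is psh.
\end{lemma}

\begin{proof}
Since $\pi$ is finite, it pulls $\scrH(\aff^n)$ back into $\scrH(X)$. So it suffices to show that $w := Tu_\theta$ is psh on $\aff^n$. In this proof $\psi$ denotes the reference function of $\aff^n$. The function $w$ is homogeneous and usc, and $0 \leq w \leq C\psi$ for some $C$.

\begin{claim*}
For each positive $\rho \in \PL(\aff^n)$ with $w \leq \rho$ and each $\epsilon > 0$, there is $h \in \scrH(\aff^n)$ with $w \leq h \leq \rho + \epsilon\psi$.
\end{claim*}

By lemma \ref{lemma-affine-space} there is $h$ with $P(\rho) \leq h \leq \rho + \epsilon\psi$. We show that $w \leq h$. Let $f \in \scrH(X)$ with $f \leq \tau$, and write $f_\theta := \max\{f + \theta\ell_a, 0\}$ as $\frac{1}{m}\ell_V$ with $V = \{a_1, \ldots, a_r\}$. By Gauss's lemma, $Tf_\theta = \frac{1}{m}\ell_{V'}$, where $V' \subseteq \kk[\aff^n]$ is the set of coefficients of the polynomial $\prod_i \sum_j t_j q_i^*(a_j)$ in $t_1, \ldots, t_r$. Since $Tf_\theta \leq w \leq \rho$, it follows that $Tf_\theta \leq P(\rho) \leq h$. These $f$ form an upward directed family, so proposition \ref{prop-u} shows that $w \leq h$ at every point whose support is the generic point of $\aff^n$.

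Choose a normal projective variety $Y'$ with function field $L$, on which the rational maps to $(\aff^n)_{h+\psi}$ and the rational maps $q_i'$ to $Y$ induced by the $q_i$ are morphisms. Let $U' \subseteq Y'$ be the preimage of $\aff^n$. Each $(q_i')^{-1}(U)$ is open in $U'$ and proper over $\aff^n$, hence equal to $U'$. On $(U')^\na$, the function $w$ is the decreasing limit of
$$w_m := \sum_{i=1}^e \max\{\sigma_m + \theta\ell_a, 0\} \circ q_i'.$$
Each $w_m$ is of the form $\frac{1}{r}\ell_\bbb$ on the model $Y'$ of $\aff^n$. Let $\eta > 0$ be rational. At the finitely many boundary semidegrees of $Y'$ we know that $w \leq h$ and $\psi > 0$. So $w_m \leq h + \eta\psi$ there for large $m$. By lemma \ref{lemma-test} this holds everywhere. Letting $\eta \to 0$ proves the claim.

Now consider the set of $h \in \scrH(\aff^n)$ such that $h \geq w + \epsilon\psi$ for some $\epsilon > 0$. By the claim and lemma \ref{lemma-dense}, its infimum is $w$. It is directed downward. Indeed, let $h_1, h_2 \geq w + 3\epsilon\psi$ with $\epsilon$ rational, and let $h$ be given by the claim for $\rho := \min\{h_1,h_2\} - 2\epsilon\psi$. Then $h + \epsilon\psi$ belongs to the set and lies below $h_1$ and $h_2$.
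\end{proof}

\subsection{A Local Maximum Principle and the Approximation Theorem}
Let
$$K := \{\nu \in X^\na: P(\tau)(\nu) \leq 1\}.$$
This set is compact, since $P(\tau)$ is positive and lower semicontinuous. It plays the role of the polynomial hull of $\{\tau \leq 1\}$, and the next lemma corresponds to the theorem of Rossi \cite{rossi}.

\begin{lemma} \label{lemma-rossi}
Let $w$ be psh, let $M$ be a nonempty compact subset of $K$, and let $N$ be an open neighborhood of $M$ in $X^\na$. Suppose that $w$ equals a constant $c > 0$ on $M$, and that $w < c$ on $(K \cap N) \setminus M$. Then $\tau \leq 1$ at some point of $M$.
\end{lemma}

\begin{proof}
Suppose not. Shrinking $N$, we may assume that $\bar N$ is compact, that $\tau > 1 + \eta$ on $\bar N$ for some $\eta > 0$, and that $w < c$ on $(K \cap \bar N) \setminus M$. Since $w$ is usc, there is a rational $t$ with $c/(1+\eta) < t < c$ and $w < t$ on $K \cap \partial N$. Since $w/t$ is psh, compactness gives $h \in \scrH$ such that
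$$h > 1\ \text{on}\ M, \qquad h < 1\ \text{on}\ K \cap \partial N, \qquad h < 1 + \eta\ \text{on}\ K \cap \bar N.$$
The compact sets $\partial N \cap \{h \geq 1\}$ and $\bar N \cap \{h \geq 1+\eta\}$ do not meet $K$. So there is $f \in \scrH$ with $f \leq \tau$ and $f > 1$ on both of them.

Fix $\nu_0 \in M$. Then $P(\tau)(\nu_0) = 1$, for otherwise $s\nu_0$ would lie in $K \cap N$ for some $s > 1$, whereas $w(s\nu_0) > c$. Increasing $f$, we may therefore assume that $\nu_0/f(\nu_0) \in N$.

The compact set $\{f = 1,\ h \geq 1\}$ does not meet $\partial N$. It is thus the disjoint union of compact sets $C_1 \subseteq N$ and $C_2 \subseteq X^\na \setminus N$. Let $g := \max\{h - f, 0\}$. By lemma \ref{lemma-dense} there is $\rho \in \PL$ with $\rho > g$ on $C_1$ and $\rho < 0$ on $C_2$. Put
$$g_1 := \min\{g, \max\{\rho, 0\}\}, \qquad g_2 := g - g_1.$$
On $\{f = 1\}$, the function $g_1$ equals $g$ on $C_1$ and vanishes elsewhere. Since $h < 1 + \eta < \tau$ on $C_1$ and $\nu_0/f(\nu_0) \in C_1$, it follows that
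\begin{equation} \label{eq-glued}
f + g_1 \leq \tau \quad \text{and} \quad (f+g_1)(\nu_0) = h(\nu_0) > 1 = P(\tau)(\nu_0).
\end{equation}

Choose $h_0 \in \scrH$ such that $f$, $g_1$ and $g_2$ are determined on $X_{h_0}$.

\begin{claim*}
The divisor $D_f + D_{g_1}$ is nef.
\end{claim*}

The divisors $D_{g_1}$ and $D_{g_2}$ are effective. Their supports are disjoint, since both $g_1$ and $g_2$ would be nonzero at a valuation centered at a common point, whereas $\min\{g_1,g_2\} = 0$. Let $\Gamma$ be an irreducible curve in $X_{h_0}$. If $\Gamma \not\subseteq \supp D_{g_1}$, then $(D_f + D_{g_1}) \cdot \Gamma \geq D_f \cdot \Gamma \geq 0$. Otherwise $D_{g_2} \cdot \Gamma = 0$, so that $(D_f + D_{g_1}) \cdot \Gamma = D_{\max\{f,h\}} \cdot \Gamma \geq 0$. This proves the claim.

For rational $\epsilon > 0$ the divisor of $f + g_1 + \epsilon h_0$ is therefore ample, so this function lies in $\scrH$. Choose an integer $C$ with $h_0 \leq C\tau$. Then $(f + g_1 + \epsilon h_0)/(1 + C\epsilon)$ is at most $\tau$, hence at most $P(\tau)$. Letting $\epsilon \to 0$ gives $f + g_1 \leq P(\tau)$, which contradicts \eqref{eq-glued}.
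\end{proof}

\begin{proof}[Proof of theorem \ref{thm-envelope}]
Let $Z \subseteq Z_0$ be a minimal closed set such that $u = P(\tau)$ outside $Z^\na$. It suffices to show that $Z$ is empty. Suppose not, and let $Z_1$ be an irreducible component of $Z$. Since $\dim Z_1 < n$, a general linear projection $\pi: X \to \aff^n$ is finite and maps $Z_1$ birationally onto its image. For reasons of dimension, $Z_1$ is an irreducible component of $\pi^{-1}(\pi(Z_1))$. Choose $a \in A$ which is not identically zero on $Z_1$, but vanishes on all other components of $Z$ and on all other components of $\pi^{-1}(\pi(Z_1))$.

By minimality of $Z$, there is a point $\nu_0$ outside $(Z \cap \{a = 0\})^\na$ at which $u > P(\tau)$. It lies in $Z^\na$, so $\nu_0(a) > -\infty$. After scaling, $\nu_0 \in K$ and $u(\nu_0) > 1$. Let $C > 0$ be an upper bound for $\ell_a$ on $K$. Choose a rational $\theta > 0$ so small that
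$$u(\nu_0) + \theta\nu_0(a) > 1 + \theta C =: \beta.$$
Let $u_\theta$ be as in lemma \ref{lemma-trace}. Let $\gamma > \beta$ be its maximum on $K$, and let $M \subseteq K$ be the compact set where this maximum is attained. At a point of $K \setminus Z_1^\na$, either $u \leq 1$ or $\ell_a = -\infty$. Hence
\begin{equation} \label{eq-gap}
u_\theta \leq \beta \quad \text{on}\ K \setminus Z_1^\na.
\end{equation}
In particular $M \subseteq Z_1^\na$. Moreover $\tau \geq u \geq \gamma - \theta C > 1$ on $M$.

\begin{claim*}
There is an integer $e_0 \geq 1$ such that $u_\theta^\sharp = (e_0 - 1)u_\theta$ on $Z_1^\na$.
\end{claim*}

Choose a subvariety $\tilde Z$ of $\tilde X$ with $q_1(\tilde Z) = Z_1$. Every point of $Z_1^\na$ lifts to $\tilde Z^\na$. Each $q_i(\tilde Z)$ is an irreducible component of $\pi^{-1}(\pi(Z_1))$. If it is $Z_1$, then $q_i = q_1$ on $\tilde Z$, because $\pi \circ q_i = \pi \circ q_1$ and $\pi$ is birational on $Z_1$. If it is not $Z_1$, then $a$ vanishes on it, and so $u_\theta \circ q_i = 0$ on $\tilde Z^\na$. The claim follows, with $e_0$ the number of indices of the first kind.

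The set $N := \{u_\theta^\sharp < e_0\gamma - \beta\}$ is open, since $u_\theta^\sharp$ is usc. It contains $M$ by the claim. The function $w := u_\theta + u_\theta^\sharp$ is psh by lemma \ref{lemma-trace}. On $K \cap Z_1^\na$ it equals $e_0u_\theta$, so there it is $e_0\gamma$ on $M$ and smaller elsewhere. On $(K \cap N) \setminus Z_1^\na$ it is less than $e_0\gamma$ by \eqref{eq-gap}. Since $\tau > 1$ on $M$, this contradicts lemma \ref{lemma-rossi}.
\end{proof}

\begin{cor} \label{cor-majorant}
Let $\scrB$ be a nonempty subset of $\scrH$, bounded above by a multiple of $\psi$. Let $h_0 \in \scrH$ and $\epsilon > 0$. Then there is $h \in \scrH$ which dominates every element of $\scrB$ and satisfies
$$h(\nu) < \sup_{f \in \scrB} f(\nu) + \epsilon \quad \text{for all}\ \nu \in \Sigma_{h_0}.$$
\end{cor}

\begin{proof}
Write $s := \sup_{f \in \scrB} f$. Let $Y$ be a projective resolution of $X_{h_0}$, and let $U$ be the preimage of $X$. For each prime divisor $E \subseteq Y \setminus U$ choose a rational number $r_E$ with $s(-\ord_E) \leq r_E < s(-\ord_E) + \epsilon$, and let $D := \sum r_EE$. By lemma \ref{lemma-test}, $s \leq \ell_D$ on $U^\na$.

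Let $g$ be the function on $X^\na$ given by the maximum of $\ell_D$ on each fiber of the proper map $U^\na \to X^\na$. It is homogeneous and usc, and $s \leq g \leq C\psi$ for some $C$. Each point of $\Sigma_{h_0}$ has only one preimage, so $g < s + \epsilon$ on $\Sigma_{h_0}$. By lemma \ref{lemma-dense} there is a positive $\tau \in \PL$ with $\tau \geq g$ and $\tau < s + \epsilon$ on $\Sigma_{h_0}$. Then $s \leq P(\tau)$. For rational $\eta > 0$, theorem \ref{thm-envelope} gives $h \in \scrH$ with $P(\tau) \leq h \leq (1+\eta)\tau$. Take $\eta$ small.
\end{proof}

\section{Completeness Theorem}
\subsection{Completeness for Normal Varieties} \label{subsec-complete}

\begin{thm}[Main Theorem] \label{thm-complete}
Let $X$ be a normal affine variety of dimension $n \geq 2$ over an algebraically closed field of characteristic zero. Then $(\scrE(X), \dt)$ is complete. It is therefore the metric completion of the space of polarized compactifications of $X$.
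\end{thm}

\begin{proof}
Since $\scrH$ is dense in $\scrE(X)$, it suffices to show that a Cauchy sequence $(h_j)$ in $\scrH$ has a subsequence which converges in $\scrE(X)$. The volumes $\vol(h_j)$ tend to a limit $v > 0$. By the first assertion of theorem \ref{thm-norm}, there is $M$ with $h_j \leq M\psi$ for all $j$. By the second, we may pass to a subsequence for which $\|h_{j+1} - h_j\| \leq 2^{-j}$.

For $l \geq j$ put $h_{j,l} := \max\{h_j, \ldots, h_l\}$. Then
$$0 \leq h_{j,l} - h_j \leq \sum_{i=j}^{l-1}|h_{i+1} - h_i|,$$
so that $\|h_{j,l} - h_j\| \leq 2^{1-j}$. By theorem \ref{thm-norm} again, there is $C$, independent of $j$ and $l$, such that
\begin{equation} \label{eq-tail}
\vol(h_{j,l}) \leq \vol(h_j) + C2^{-j}.
\end{equation}

Let $\scrU$ be the set of those $h \in \scrH$ for which there is a rational $\epsilon > 0$ such that $h \geq (1+\epsilon)h_i$ for all large $i$. It contains $2M\psi$.

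\begin{claim*}
$\scrU$ is directed downward, and $\inf_{h \in \scrU}\vol(h) = v$.
\end{claim*}

Let $h, h' \in \scrU$ and $\tau := \min\{h,h'\}$. There is a rational $\epsilon > 0$ such that $(1+2\epsilon)h_i \leq \tau$, and hence $(1+2\epsilon)h_i \leq P(\tau)$, for all large $i$. By theorem \ref{thm-envelope} there is $h'' \in \scrH$ with $h'' \leq \tau$ and $P(\tau) \leq (1+\epsilon)h''$. Then $h'' \in \scrU$, which proves the first assertion.

Every element of $\scrU$ has volume at least $v$. For the opposite inequality, fix $j$ and $\epsilon > 0$. Apply corollary \ref{cor-majorant} to $\scrB := \{h_i: i \geq j\}$ and the finite set $\Sigma_{h_j}$. By \eqref{eq-sum}, we get $h \in \scrH$ which dominates $\scrB$ and satisfies
$$(h \cdot h_j^{n-1}) \leq \lim_{l \to \infty}(h_{j,l} \cdot h_j^{n-1}) + \epsilon \leq \lim_{l \to \infty}\vol(h_{j,l}) + \epsilon.$$
Since $(1+\eta)h \in \scrU$ for every rational $\eta > 0$, inequalities \eqref{eq-kt} and \eqref{eq-tail} give
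$$\inf_{\scrU}\vol \leq \vol(h) \leq \frac{(\vol(h_j) + C2^{-j} + \epsilon)^n}{\vol(h_j)^{n-1}}.$$
The right hand side tends to $v$ as $\epsilon \to 0$ and $j \to \infty$. This proves the claim.

By the claim, $\varphi := \inf_{h \in \scrU} h$ is psh and has volume $v$, so that $\varphi \in \scrE(X)$. Given $\epsilon > 0$, pick $h \in \scrU$ with $\vol(h) < v + \epsilon$. By continuity along decreasing nets, $d_1(h,\varphi) = \vol(h) - v < \epsilon$. For large $i$ we have $h_i \leq h$ and $d_1(h,h_i) = \vol(h) - \vol(h_i) < \epsilon$. Hence $d_1(h_i,\varphi) \to 0$. Since also $\vol(h_i) \to \vol(\varphi)$, it follows that $\dt(h_i,\varphi) \to 0$.
\end{proof}

\subsection{Numerical Classes and the Monge--Amp\`ere Equation} \label{subsec-ma}
We recall some more of \cite{jw}. Each $\varphi \in \scrE(X)$ has a numerical class $[\varphi]$, which is a big and base point free b-divisor class. For $h \in \scrH$ it is the class of $D_h$. On such classes, $d_\infty(\alpha,\beta)$ is the infimum of all $\eta \geq 0$ for which $e^\eta\alpha - \beta$ and $e^\eta\beta - \alpha$ are pseudoeffective. The same formula defines a metric on big and base point free b-curve classes. Let
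$$\bar\scrE(X) := \{[\varphi]: \varphi \in \scrE(X)\}, \qquad \MA(\varphi) := [\varphi]^{n-1}.$$
Finally, let $\scrC_\infty(X)$ be the set of big and base point free b-curve classes $\mu$ for which the infimum of $(\alpha \cdot \mu)/\vol(\alpha)^{1/n}$, over all big and base point free $\alpha$, equals its infimum over the classes of elements of $\scrH$.

\begin{fact*}[{\cite[Introduction, Theorems A and A$'$]{jw}}]
The map $\varphi \mapsto [\varphi]$ is continuous from $\dt$ to $d_\infty$. The map $\alpha \mapsto \alpha^{n-1}$ is a homeomorphism between the above spaces of divisor classes and curve classes. The set $\MA(\scrE(X))$ is contained in $\scrC_\infty(X)$ and is dense in it.
\end{fact*}

For smooth $X$ the following is proved in \cite{jw}.

\begin{cor} \label{cor-ma}
For every $X$ as in theorem \ref{thm-complete}, the space $(\bar\scrE(X), d_\infty)$ is complete, and for each $\mu \in \scrC_\infty(X)$ there is $\varphi \in \scrE(X)$ with $\MA(\varphi) = \mu$.
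\end{cor}

\begin{proof}
By the preceding fact, the second assertion follows from the first, and the classes of elements of $\scrH$ are dense in $\bar\scrE(X)$. So let $(h_j)$ be a sequence in $\scrH$ whose classes form a Cauchy sequence. By theorem \ref{thm-complete} and the continuity of $\varphi \mapsto [\varphi]$, it suffices to find a subsequence of $(h_j)$ which is Cauchy for $\dt$.

The sequence $\log\vol(h_j)$ converges, and there is $C$ with $h_j \preceq Ch_1$ for all $j$. By \eqref{eq-sum}, the sequence $(h_j(\nu))_j$ is bounded for each $\nu$ in the countable set $\bigcup_i \Sigma_{h_i}$. Pass to a subsequence along which all these values converge.

Given $\eta > 0$, fix $i$ such that $d_\infty([h_i],[h_j]) < \eta$ for all $j \geq i$. For sufficiently large $j$ and $l$, formula \eqref{eq-sum} shows that $h := \max\{h_j,h_l\}$ satisfies
$$(h \cdot h_i^{n-1}) \leq (h_j \cdot h_i^{n-1}) + \eta\vol(h_i) \leq (e^\eta + \eta)\vol(h_i).$$
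By \eqref{eq-kt}, $\vol(h) \leq (e^\eta + \eta)^n\vol(h_i)$. Therefore
$$d_1(h_j,h_l) \leq 2\vol(h) - \vol(h_j) - \vol(h_l) \leq 2\bigl((e^\eta+\eta)^n - e^{-n\eta}\bigr)\vol(h_i).$$
Since the volumes are bounded, the right hand side tends to zero with $\eta$.
\end{proof}

\subsection{A Non-normal Surface for which Completeness Fails} \label{subsec-counter}
The definitions of $\scrH$, $\scrE(X)$ and $\dt$ make sense for non-normal $X$ as well, with volumes computed on the normalization. Pulling back to the normalization preserves volumes and does not increase $d_1$, because the infimum in its definition is then taken over a larger set. We show that theorem \ref{thm-complete} fails in this generality. Let
$$A := \{a \in \kk[x,y]: a(t,0) = a(0,t)\} = \kk[x+y] + xy\,\kk[x,y].$$
The ring $\kk[x,y]$ is finite over $\kk[x+y,xy] \subseteq A$. So $X := \spec A$ is an affine surface, and its normalization is $\aff^2$. Let $h := \max\{0, \ell_x, 2\ell_y\} \in \scrH(\aff^2)$, and for $j \geq 1$ let
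$$g_j := \frac{1}{j+2}\max\{0,\ j\ell_{x+y},\ \ell_{xy} + jh\}, \qquad h_j := \max\{g_1, \ldots, g_j\}.$$
Since $x + y$ and all multiples of $xy$ lie in $A$, these functions belong to $\scrH(X)$. The sequence $(h_j)$ is increasing, and it is bounded by $h$ on $(\aff^2)^\na$. Hence its volumes converge, and it is a Cauchy sequence in $\scrE(X)$.

On a compactification of $\aff^2$ which determines $g_j$ and $h$, the divisor $(j+2)D_{g_j} - jD_h + \mathrm{div}(xy)$ is effective. So $jh \preceq (j+2)g_j$, and $\vol(h_j) \to \vol(h)$. It follows that $h_j \to h$ in $\scrE(\aff^2)$. A limit of $(h_j)$ in $\scrE(X)$ would therefore pull back to $h$. But the semidegrees $a \mapsto \deg a(t,0)$ and $a \mapsto \deg a(0,t)$ have the same restriction to $A$, and $h$ takes the values $1$ and $2$ at them. Thus $(h_j)$ has no limit in $\scrE(X)$.

\end{document}
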